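\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\maxm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\alg}{\mathrm{alg}}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}

\begin{document}

\title[Elimination relative to leading terms]{The valued fields which eliminate quantifiers relative to their leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all valued fields, of any characteristic and not assumed henselian, which eliminate field quantifiers relative to their leading term structures. The criterion is that a certain coarsening be henselian and that an associated field have no finite extension of degree divisible by the residue characteristic. The same fields are singled out by asking that definable sets in one field variable be pullbacks from the leading terms along linear maps. The decomposition of polynomials which underlies both properties in characteristic $0$ holds more widely, and is equivalent to algebraic maximality.
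\end{abstract}

\maketitle

\section{Introduction}

In \cite{mmv}, Macintyre, McKenna and van den Dries proved converses to the classical quantifier eliminations for fields. For instance, a nontrivially valued field which eliminates quantifiers in the language of valued fields is algebraically closed. Results of this kind show that the hypotheses of an elimination theorem are forced by its conclusion.

For henselian fields of characteristic $0$ the natural elimination is a relative one, due to Basarab \cite{bas} and Kuhlmann \cite{kuh1}. Quantifiers over the field are traded for quantifiers over the leading term structures $\RV_\delta$, where $\delta$ runs over the values of the positive integers. Flenner \cite{fle} derived this from a decomposition which computes the leading term of a polynomial in $x$ from the leading terms of finitely many $x-\alpha_i$. He deduced that every definable subset of the field is a pullback along these same leading terms.

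Several further cases of the elimination are known. It holds relative to $\RV_0$ in algebraically maximal Kaplansky fields (\cite{kuh1}, see also Halevi and Hasson \cite{hh}), and Soto Moreno \cite{sot} has given an imperfect version using the $\lambda$-functions. Eliminations in other languages have recently been found by Anscombe and Boissonneau \cite{ab} and by Jahnke, Ketelsen and Vermeulen \cite{jkv}. In the converse direction, Yin \cite{yin} recovers henselianity from Denef--Pas elimination under additional hypotheses, and Cluckers, Halupczok and Rideau-Kikuchi \cite{chr} show that Hensel minimal fields of equicharacteristic $0$ are henselian.

Our purpose is to find the exact range of validity of the three results of \cite{fle}. Let $(K,v)$ be any nontrivially valued field. Let $\Delta$ be a set of nonnegative values, containing $0$ and closed under addition; its elements are the orders of the leading terms we allow. Fix a $|K|^+$-saturated elementary extension $M$ of $K$, and let $w$ be the coarsening of $v$ on $M$ by the convex subgroup generated by $\Delta$. If $(M,w)$ has mixed characteristic, let $M^\circ$ be the residue field of the finest coarsening of $w$ with residue characteristic $0$. If $\chr(M)>0$, let $M^\circ=M$.

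\begin{thm}
\label{main}
The following are equivalent.
\begin{enumerate}
\item
The theory of $(K,\langle\RV_\delta\rangle_{\delta\in\Delta})$ eliminates field quantifiers.
\item
It does so after some expansion by constants and by relations on the leading term sorts.
\item
For every definable $X\subseteq M\times\RV_\delta^m$, with $\delta\in\Delta$ and $m\geq0$, there are $\alpha_1,\ldots,\alpha_k\in M$, $\ep\in\Delta$ and $D\subseteq\RV_\ep^k\times\RV_\delta^m$ such that
$$X=\{(x,\xi)\mid(\rv_\ep(x-\alpha_1),\ldots,\rv_\ep(x-\alpha_k),\xi)\in D\}.$$
\item
The valuation $w$ is henselian, and if its residue characteristic is $p>0$, then $M^\circ$ has no finite extension of degree divisible by $p$.
\end{enumerate}
\end{thm}

The main new content is the necessity of (4). Its sufficiency is proved by the familiar embedding method of \cite{bas,kuh1}, and contains the cases already mentioned for fields which are perfect. We also show that in characteristic $p$ the $\lambda$-functions can remove only the restriction on inseparable extensions (Theorem \ref{lambda}).

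The central open problem in positive characteristic, the decidability of $\bbF_p((t))$, is not solved here. That field has long been known to carry extra structure coming from additive polynomials \cite{kuh2}. Theorem \ref{main} says that the obstruction is not special to it. In characteristic $p$, and for leading terms of order $0$ in mixed characteristic, a single extension of $M^\circ$ of degree divisible by $p$ already prevents the elimination.

Section \ref{leadingterms} sets up the notation and the algebra of condition (4). In Section \ref{decomposition} we characterize the fields which admit the decomposition. Section \ref{qe} proves the equivalence of (1), (2) and (4), and Section \ref{subsets} treats (3) and draws some consequences.

\section{Leading terms}
\label{leadingterms}

\subsection{Definitions and notation}

We follow \cite{fle}. For $\delta\in\Delta$ put $\maxm_\delta=\{x\mid v(x)>\delta\}$ and
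$$\RV_\delta=K^\times/(1+\maxm_\delta)\cup\{\infty\},$$
with quotient map $\rv_\delta$ and $\rv_\delta(0)=\infty$. The field sort carries the ring language. Each $\RV_\delta$ carries its multiplication and the relation $\oplus_\delta$, the image of the graph of addition. The language also has the maps $\rv_\delta$ and the natural maps $\RV_\gamma\to\RV_\delta$ for $\gamma\geq\delta$. Definable means definable with parameters, and \emph{small} means of cardinality at most $|K|$.

For an arbitrary valued field $(F,w)$ we write $\cO_w$, $\maxm_w$, $Fw$ and $wF$ for the valuation ring, its maximal ideal, the residue field and the value group. We put $\RV_w=F^\times/(1+\maxm_w)\cup\{\infty\}$, with quotient map $\rv_w$, and abbreviate $\rv_w(x)=\rv_w(y)$ to $x\sim y$. For $y\neq0$ this says that $w(x-y)>w(y)$. An extension of $w$ to $F^{\alg}$ is fixed throughout. Fractions of values are taken in the divisible hull.

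For the coarsening $w$ on $M$ we have $\maxm_w=\bigcap_{\delta\in\Delta}\maxm_\delta$. By saturation $w$ is nontrivial, and
\begin{equation}
\label{limit}
\RV_w=\varprojlim_{\delta\in\Delta}\RV_\delta .
\end{equation}
The residue group $(Mw)^\times$ is the subgroup of $\RV_w$ on which $w$ vanishes. It follows directly from the definitions that
\begin{equation}
\label{order}
w(\xi)>0\iff\oplus_\delta(1,\xi,1)\text{ for all }\delta\in\Delta,
\end{equation}
and, because $\Delta$ is closed under addition, that for $\xi,\eta,\zeta\in(Mw)^\times$
\begin{equation}
\label{sum}
\xi+\eta=\zeta\iff\oplus_\delta(\xi,\eta,\zeta)\text{ for all }\delta\in\Delta.
\end{equation}

\subsection{Henselian fields}

General facts of valuation theory can be found in \cite{ep}. We use the following ones repeatedly.

\emph{Ostrowski's lemma} states that a finite extension of a henselian field has degree $efp^\nu$ for some $\nu\geq0$. Here $e$ is the ramification index, $f$ the residue degree, and $p$ the characteristic exponent of the residue field. The ramification subgroup of the absolute Galois group of a henselian field is a normal pro-$p$ group, and $\nu=0$ for every finite separable extension which it fixes.

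A valued field is \emph{algebraically maximal} if it has no proper immediate algebraic extension. Such a field is henselian. We need Theorems 1--3 of Kaplansky \cite{kap}:
\begin{enumerate}[(K1)]
\item
Every element outside $F$ of an immediate extension of $F$ is a pseudolimit of a pseudo-Cauchy sequence in $F$ with no pseudolimit in $F$.
\item
A pseudolimit of a sequence of transcendental type is transcendental over $F$. It generates an immediate extension, which the sequence determines up to isomorphism.
\item
A sequence of algebraic type with no pseudolimit in $F$ has one in a proper immediate algebraic extension.
\end{enumerate}

\begin{defn}
Let $(F,w)$ have residue characteristic $p>0$. Let $w_0$ be the coarsening with valuation ring $\cO_w[1/p]$ if $\chr(F)=0$, and the trivial valuation if $\chr(F)=p$. The \emph{core field} is $F^\circ=Fw_0$, with the valuation induced by $w$.

A valued field \emph{satisfies} (H) if it is henselian and, in case its residue characteristic is $p>0$, its core field has no finite extension of degree divisible by $p$.
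\end{defn}

Condition (4) of Theorem \ref{main} thus says that $(M,w)$ satisfies (H). The proof of the last part of the next proposition is the Galois-theoretic approach to Kaplansky's uniqueness theorem due to Kuhlmann, Pank and Roquette \cite{kpr}.

\begin{prop}
\label{propH}
Suppose that $(F,w)$ satisfies \textup{(H)}.
\begin{enumerate}[(i)]
\item
The group $1+\maxm_w$ is divisible.
\item
$F$ is algebraically maximal.
\item
Every relatively algebraically closed subfield of $F$ satisfies \textup{(H)}.
\item
If $F$ and $F'$ are immediate algebraic extensions of a henselian field $E$, and $F'$ also satisfies \textup{(H)}, then they are isomorphic as valued fields over $E$.
\end{enumerate}
\end{prop}

\begin{proof}
In residue characteristic $0$ everything follows from the lemmas of Hensel and Ostrowski. Suppose that the residue characteristic is $p>0$. Then $F^\circ$ is perfect and henselian, and $w_0$ is either trivial or henselian of residue characteristic $0$.

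(i): Roots of order prime to $p$ are given by Hensel's Lemma. For $a\in1+\maxm_w$, the reduction of $T^p-a$ cannot be irreducible over $F^\circ$, so it has a root. This lifts to a root in $F$, whose $w$-residue is necessarily $1$.

(ii): A finite immediate extension of $F$ induces an immediate extension of $F^\circ$. The latter has $p$-power degree, so is trivial. The original extension is therefore immediate for $w_0$, and hence trivial.

(iii): Such a subfield $E$ is henselian. The field $E^\circ$ is relatively algebraically closed in $F^\circ$, by Hensel's Lemma for $w_0$, and so it is perfect. Thus every finite extension of $E^\circ$ is simple, and the minimal polynomial of a generator stays irreducible over $F^\circ$.

(iv): View $F^\circ$ and $F'^\circ$ inside an algebraic closure of $E^\circ$. They are perfect, so they are the fixed fields of closed subgroups $H$ and $H'$ of the absolute Galois group $G$ of $E^\circ$. Both subgroups have order prime to $p$. Let $P\trianglelefteq G$ be the ramification subgroup. A finite separable extension of $E^\circ$ fixed by $HP$ is immediate and has $\nu=0$, so it is trivial. Hence $HP=G$, and likewise $H'P=G$.

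So $H$ and $H'$ are complements to the normal Hall subgroup $P$. By the profinite Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{rz}, any two such complements are conjugate. Therefore $F^\circ\cong F'^\circ$ over $E^\circ$.

In mixed characteristic, $F$ and $F'$ are unramified extensions of $(E,w_0)$, so this isomorphism lifts to $F\cong F'$ over $E$. In either case the isomorphism respects $w$, because $E$ is henselian.
\end{proof}

\section{Decomposition}
\label{decomposition}

Say that $K$ \emph{admits the decomposition} if for every $f\in M[x]$ and $\delta\in\Delta$ there are $\alpha_1,\ldots,\alpha_k\in M$ and $\ep\in\Delta$ such that, for $x\in M$, the leading term $\rv_\delta(f(x))$ depends only on $\rv_\ep(x-\alpha_1),\ldots,\rv_\ep(x-\alpha_k)$.

In \cite{fle} the $\alpha_i$ are found among the roots of the derivatives of $f$. In general we use best approximations to the roots of $f$ itself.

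\begin{prop}
\label{decomp}
$K$ admits the decomposition if and only if $(M,w)$ is algebraically maximal.
\end{prop}

\begin{proof}
Suppose that $(M,w)$ is algebraically maximal, and let $\beta\in M^{\alg}$. The set $\{w(x-\beta)\mid x\in M\}$ has a greatest element. Otherwise $\beta$ would be a pseudolimit of a pseudo-Cauchy sequence with no pseudolimit in $M$, and both types of sequence are excluded by (K2) and (K3).

Let the maximum be attained at $\alpha$. For all $x\in M$,
$$w(x-\alpha)\geq\min\{w(x-\beta),w(\alpha-\beta)\}=w(x-\beta).$$
Consequently $x'-\alpha\sim x-\alpha$ implies $x'-\beta\sim x-\beta$.

Now let $f\neq0$, and choose such an $\alpha_i$ for each root $\beta_i$ of $f$. If $x'-\alpha_i\sim x-\alpha_i$ for all $i$, then $f(x')\sim f(x)$. By (\ref{limit}) and saturation, for each $\delta$ a single $\ep\in\Delta$ suffices.

Conversely, let $\beta\notin M$ lie in an immediate algebraic extension of $M$, and let $f$ be its minimal polynomial. Take a sequence $(a_\nu)$ for $\beta$ as in (K1). For each root $\beta'$ of $f$, the value $w(a_\nu-\beta')$ is eventually constant or eventually strictly increasing, and the latter holds for $\beta'=\beta$. So $w(f(a_\nu))$ is eventually strictly increasing, and $\rv_0(f(a_\nu))$ is not eventually constant. On the other hand no $\alpha\in M$ is a pseudolimit, so each $\rv_w(a_\nu-\alpha)$ is eventually constant. The decomposition fails for $f$ and $\delta=0$.
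\end{proof}

\section{Quantifier elimination}
\label{qe}

\subsection{Henselianity}

To prove that (H) is necessary we need only a weak consequence of the elimination. It concerns a single quantifier, and only its behavior outside a hypersurface.

\begin{defn}
Let $(F,w)$ be a nontrivially valued field. A set $Z\subseteq F^n$ is \emph{generically determined} if there are nonzero $f_1,\ldots,f_r\in F[x_1,\ldots,x_n]$ such that
$$a\in Z\iff a'\in Z$$
whenever $f_i(a')\sim f_i(a)\neq0$ for all $i$.

We say that $F$ \emph{satisfies} (S$_n$) if for every $P\in F[x_1,\ldots,x_n][T]$, monic and with nonzero discriminant in $T$, the set
$$Z_P=\{a\in F^n\mid P(a,T)\text{ has a root in }F\}$$
is generically determined.
\end{defn}

The idea of testing henselianity on the set of polynomials having a root comes from \cite{mmv}. In higher rank we first pass to a residue field in which the missing root becomes a true limit; compare \cite{kuh3}.

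\begin{prop}
\label{hensel}
If $(F,w)$ satisfies \textup{(S$_n$)} for all $n$, then it is henselian.
\end{prop}

\begin{proof}
Suppose not. Then there are a monic $P\in\cO_w[T]$ and a residue class $B=b_0+\maxm_w$ such that $w(P(b_0))>0=w(P'(b_0))$, although $P$ has no root in $B$. The Newton step $b\mapsto b-P(b)/P'(b)$ preserves $B$ and at least doubles $w(P(b))$. Hence
$$\Gamma=\{\gamma\in wF\mid |\gamma|\leq w(P(b))\text{ for some }b\in B\}$$
is a nontrivial convex subgroup. Let $u$ be the coarsening of $w$ by $\Gamma$, which may be trivial. The field $k=Fu$ has an induced valuation with value group $\Gamma$. A bar will denote reduction with respect to $u$.

For $b,b'\in B$ we have $w(P(b)-P(b'))=w(b-b')$. So as $w(P(b))$ runs cofinally through $\Gamma$, the elements $\bar b$ converge in the completion of $k$ to a simple root $\beta$ of $\bar P$. If $\beta$ were in $k$, a lift $b\in B$ of it would have $w(P(b))>\Gamma$, which is absurd. Thus $k(\beta)$ is a separable extension of $k$ of some degree $n\geq2$.

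Identify monic polynomials of degree $n$ with their tuples of coefficients. By (S$_n$), the set of those having a root in $F$ is generically determined, say by $f_1,\ldots,f_r$. After scaling, each $f_i$ has coefficients in $\cO_u$ and $\bar f_i\neq0$.

Consider the map sending $\alpha\in k(\beta)$ to its characteristic polynomial $\chi_\alpha\in k^n$. It is a dominant polynomial map, since over $k^{\alg}$ it becomes the map given by the elementary symmetric functions, up to sign. As $k$ is infinite, we can choose $\alpha$ so that $\chi_\alpha$ is separable and all $\bar f_i(\chi_\alpha)$ are nonzero. Then $\chi_\alpha$ is irreducible. A monic lift $Q\in\cO_u[T]$ of it therefore has no root in $F$.

For $b\in\cO_u$, the polynomial $Q_b=Q-Q(b)$ does have a root in $F$. Since $\alpha$ lies in the completion of $k$, we may let $\bar b$ tend to $\alpha$, and then $\bar Q_b$ tends to $\chi_\alpha$. For a suitable $b$ we get $\bar f_i(\bar Q_b)\sim\bar f_i(\chi_\alpha)\neq0$ in $k$ for all $i$. This means that $f_i(Q_b)\sim f_i(Q)\neq0$ in $(F,w)$, contradicting the choice of the $f_i$.
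\end{proof}

\subsection{Extensions of degree divisible by $p$}

For the second half of (H), one variable is enough. We first observe that (S$_1$) also controls roots in finite extensions.

\begin{prop}
\label{restrict}
Suppose that $(F,w)$ satisfies \textup{(S$_1$)}. Let $N/F$ be finite and separable, let $R\in N[x][T]$ be monic with nonzero discriminant in $T$, and put
$$Z=\{a\in F\mid R(a,T)\text{ has a root in }N\}.$$
Then there is a finite $C\subseteq F^{\alg}$ such that $a\in Z\iff a'\in Z$ whenever $a,a'\in F$ satisfy $w(a'-a)>w(a-c)$ for all $c\in C$.
\end{prop}

\begin{proof}
For a suitable nonempty open subset $U$ of the affine line over $F$, the equation $R=0$ defines a finite \'etale cover of $U_N$. Its Weil restriction along $U_N\to U$ is a finite \'etale cover $Y\to U$. The $F$-points of $Y$ above $a\in U(F)$ correspond to the roots of $R(a,T)$ in $N$.

By the primitive element theorem over the infinite field $F(x)$, after shrinking $U$ the cover $Y$ is defined by a monic $P\in F[x][T]$ with nonzero discriminant. So $Z$ and $Z_P$ agree on $U(F)$. Let $C$ consist of the points outside $U$ and the roots of polynomials $f_i$ which generically determine $Z_P$. The hypothesis on $a,a'$ gives $a'-c\sim a-c\neq0$ for all $c\in C$. Hence $a,a'\in U(F)$ and $f_i(a')\sim f_i(a)\neq0$.
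\end{proof}

\begin{prop}
\label{equal}
If $(F,w)$ has characteristic $p>0$ and satisfies \textup{(S$_1$)}, then $F$ has no finite separable extension of degree divisible by $p$.
\end{prop}

\begin{proof}
Otherwise some finite separable extension $N$ of $F$ has a cyclic extension of degree $p$. Writing $\wp(z)=z^p-z$, we find $s\in N\setminus\wp(N)$. Let $e=[N:F]$ and $\theta=s^{p^e}$. There are $b_0,\ldots,b_e\in F$, not all zero, with
\begin{equation}
\label{relation}
\sum_{i=0}^eb_is^{p^{e-i}}=0.
\end{equation}
Put $A(y)=\sum_{i=0}^e(b_iy)^{p^i}$. Then
\begin{equation}
\label{adjoint}
\theta A(y)=\sum_{i=0}^e\bigl(b_is^{p^{e-i}}y\bigr)^{p^i}.
\end{equation}
Since $z^p\equiv z$ modulo $\wp(N)$, it follows that $\theta A(y)\in\wp(N)$ for all $y\in F$, while $\theta\notin\wp(N)$.

Apply Proposition \ref{restrict} to $R=T^p-T-\theta x$. We have just seen that $A(y)\in Z$ and $A(y)+1\notin Z$. But if $w(y)$ is sufficiently negative, then $w(A(y)-c)<0$ for all $c\in C$, a contradiction.
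\end{proof}

In mixed characteristic, Kummer theory imitates Artin--Schreier theory only in a narrow range of values. We show that every Kummer class can be moved into that range, and that the range still contains infinitely many values.

\begin{prop}
\label{mixed}
If $(F,w)$ is henselian of mixed characteristic $(0,p)$ and satisfies \textup{(S$_1$)}, then $F^\circ$ has no finite extension of degree divisible by $p$.
\end{prop}

\begin{proof}
{\bf Step 1:} \emph{We may assume that $F=F^\circ$, so that the multiples of $w(p)$ are cofinal in $wF$.}

The core field is henselian, and we check that it satisfies (S$_1$). Lift a monic $\bar P\in F^\circ[x][T]$ with nonzero discriminant to a monic $P$ over $\cO_{w_0}$. If $a\in\cO_{w_0}$ and the discriminant does not vanish at $\bar a$, then $a\in Z_P\iff\bar a\in Z_{\bar P}$ by Hensel's Lemma. Scale the polynomials determining $Z_P$ to have nonzero reductions over $F^\circ$. These reductions, together with the discriminant, generically determine $Z_{\bar P}$.

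{\bf Step 2:} \emph{All $w(p)/p^j$ lie in $wF$. If $N/F$ is finite of degree prime to $p$, then for each $a\in N^\times$ there is $y\in N$ with}
\begin{equation}
\label{approx}
w(a-y^p)\geq w(a)+w(p)/2.
\end{equation}

Apply Proposition \ref{restrict} to $T^p-x$ over $F$. Take a $p$-th power $a$ with $w(a)<w(c)$ for all $c\in C$. Comparing $a$ with $a(1+m)$ shows that $1+m$ is a $p$-th power for every $m\in\maxm_w$.

Write $1+m=(1+y)^p$. Then $y\in\maxm_w$, and so $w(m-y^p)>w(p)$. If $w(m)\leq w(p)$, this gives $w(y)=w(m)/p$. Starting from $m=p$, we obtain all the values $w(p)/p^j$. By cofinality, any $a\in F^\times$ can be multiplied by a $p$-th power to achieve $0<w(a)\leq w(p)/p$. This proves (\ref{approx}) for $N=F$.

For general $N$, choose $\pi_i\in N$ whose values represent $wN/wF$, and units $u_j$ whose residues form a basis of $Nw$ over $Fw$. By Ostrowski's lemma the products $e_k=\pi_iu_j$ form a basis of $N/F$. The ramification index and residue degree are prime to $p$, so the $\pi_i^p$ and $u_j^p$ have the same properties as the $\pi_i$ and $u_j$. Hence $a=\sum_ka_ke_k^p$ with $a_k\in F$ and $w(a_ke_k^p)\geq w(a)$. Choose $y_k\in F$ satisfying (\ref{approx}) for $a_k$, taking $y_k=0$ if $a_k=0$. Then $y=\sum_ky_ke_k$ works, because the cross terms in $y^p$ have value at least $w(a)+w(p)$.

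{\bf Step 3:} \emph{Moving a Kummer class.}

Suppose that the proposition fails. Take a finite Galois extension of $F$ of degree divisible by $p$ which contains a primitive $p$-th root of unity $\zeta$, and let $N$ be the fixed field of a Sylow $p$-subgroup. Then $e=[N:F]$ is prime to $p$, $\zeta\in N$, and $N^\times\neq N^{\times p}$ by Kummer theory.

Put $\mu=\zeta-1$ and $\ell=w(\mu)=w(p)/(p-1)$. Expanding,
\begin{equation}
\label{kummer}
(1+\mu z)^p=1+\mu^p\bigl(z^p-z+r(z)\bigr),\qquad r(z)=\sum_{i=1}^{p-1}r_iz^i,
\end{equation}
where $w(r_i)=(i-1)\ell$ for $i\geq2$. Also $w(r_1)\geq\ell$, since $r(1)=0$.

For $\theta\in N$ with $w(\theta)>-p\ell$, let $\kappa(\theta)$ be the class of $1+\mu^p\theta$ in $N^\times/N^{\times p}$. We write this group additively. By (\ref{approx}), every class has the form $\kappa(\theta)$. By (\ref{kummer}) and Hensel's Lemma, $\kappa(\theta)=0$ when $w(\theta)>0$.

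Suppose $w(\theta)<0$. By (\ref{approx}) we can choose $z$ with $w(\theta-z^p)\geq w(\theta)+\ell/2$. Then $w(z)=w(\theta)/p>-\ell$, so $1+\mu z$ is a unit and $w(r(z))>w(z)$. The element
$$\theta'=\frac{\theta-z^p+z-r(z)}{(1+\mu z)^p}$$
satisfies $\kappa(\theta')=\kappa(\theta)$ and
$$w(\theta')\geq\min\{w(\theta)+\ell/2,\ w(\theta)/p\}.$$
Put $\eta=\ell/(8p^e)$. Starting from a nontrivial class and repeating this step finitely often, we reach $s\in N$ with $\kappa(s)\neq0$ and $w(s)\geq-\eta$.

{\bf Step 4:} \emph{The contradiction.}

Let $B=\{\theta\in N\mid w(\theta)\geq-\ell/4\}$. For $\theta,\theta'\in B$ we have $w(\mu^p\theta\theta')>0$, so $\kappa$ is additive on $B$. If $z^p\in B$, then $z\in B$ and $w(r(z))>0$, so (\ref{kummer}) gives $\kappa(z^p)=\kappa(z)$.

Define $\theta=s^{p^e}$, the $b_i$ and $A(y)$ as in Proposition \ref{equal}, scaling so that $\min_iw(b_i)=0$. The identities (\ref{relation}) and (\ref{adjoint}) hold as before. Let $y\in F$ satisfy $-\eta\leq w(y)<0$. Then $\theta$ and every summand in (\ref{adjoint}) have value at least $-2p^e\eta=-\ell/4$. Therefore
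$$\kappa(\theta A(y))=\kappa\Bigl(\sum_ib_is^{p^{e-i}}y\Bigr)=0,\qquad
\kappa\bigl(\theta(A(y)+1)\bigr)=\kappa(s)\neq0.$$
So for the set $Z$ attached by Proposition \ref{restrict} to $R=T^p-(1+\mu^p\theta x)$, we have $A(y)\in Z$ and $A(y)+1\notin Z$.

By Step 2 there are infinitely many possibilities for $w(y)$. For all but finitely many of them,
$$w(A(y))=\min_i\,p^i\bigl(w(b_i)+w(y)\bigr)<0,$$
and this minimum is a strictly increasing function of $w(y)$. We can thus arrange that $w(A(y))\neq w(c)$ for all $c\in C$. Then $w(A(y)-c)<0$ for all $c\in C$, contradicting Proposition \ref{restrict}.
\end{proof}

\begin{prop}
\label{necessary}
In Theorem \ref{main}, \textup{(2)} implies \textup{(4)}.
\end{prop}

\begin{proof}
Let $\varphi(x,y)$ be a formula of the ring language, where $x$ and $y$ are tuples. By (2) there are $g_1,\ldots,g_r\in K[x,y]$ and $\ep\in\Delta$ such that the truth of $\varphi(x,y)$ in $K$ depends only on the $\rv_\ep(g_i(x,y))$. This is a first-order statement about the unexpanded structure, so it also holds in $M$. Substitute parameters from $M$ for $y$, and discard the $g_i$ which become zero. We see that every subset of $M^n$ definable in the ring language is generically determined for $w$.

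In particular $(M,w)$ satisfies (S$_n$) for all $n$. In view of Propositions \ref{hensel}, \ref{equal} and \ref{mixed}, it remains to show that $M$ is perfect when $\chr(M)=p$. The set $M^p$ is generically determined, say by $f_1,\ldots,f_r$. Given $b\in M$, take $a\in M^p$ of sufficiently negative value. Then $f_i(a+b)\sim f_i(a)\neq0$ for all $i$. Hence $a+b\in M^p$, and so $b\in M^p$.
\end{proof}

\subsection{The elimination}

\begin{prop}
\label{sufficient}
In Theorem \ref{main}, \textup{(4)} implies \textup{(1)}.
\end{prop}

\begin{proof}
Let $\mathbf R$ be the structure formed by the leading term sorts of $M$. By a \emph{pair} we mean an isomorphism $\sigma:E\to E'$ between small subfields of $M$, together with a small partial elementary map $\rho$ of $\mathbf R$, such that
$$\rho(\rv_\delta(a))=\rv_\delta(\sigma a)\qquad(a\in E,\ \delta\in\Delta).$$
Two finite tuples from $M$ and $\mathbf R$ which satisfy the same formulas without field quantifiers give rise to a pair. We show that the pairs form a back-and-forth system. Such tuples then have the same type, and (1) follows by compactness.

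By saturation, $\rho$ and $\rho^{-1}$ extend to any small subset of $\mathbf R$. We use this without further comment. By symmetry, it remains to put a given $x\in M$ into the domain of $\sigma$.

Through (\ref{limit}), $\rho$ acts on elements of $\RV_w$. It preserves products. By (\ref{order}) and (\ref{sum}) it also preserves the sign of $w$ and the field structure of $Mw$. In particular $\sigma$ is an isomorphism of $w$-valued fields. Moreover, any extension of $\sigma$ to a valued field embedding of an immediate extension of $E$ is still compatible with $\rho$. This applies to the henselization of $E$.

{\bf Step 1:} \emph{Any $\xi\in\RV_w\setminus\{\infty\}$ can be added to $\rv_w(E)$.}

In each of the following cases we choose $a,a'\in M$ with $\rv_w(a)=\xi$ and $\rv_w(a')=\rho\xi$.
\begin{enumerate}[(a)]
\item
If $\xi\in Mw$ is transcendental over $Ew$, or if $w(\xi)$ has infinite order modulo $wE$, take any such $a$ and $a'$.
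\item
If $\xi\in Mw$ is separable algebraic over $Ew$, lift its minimal polynomial to a monic $g$ over $E$. By Hensel's Lemma, take $a$ and $a'$ to be roots of $g$ and $\sigma g$.
\item
Suppose that $\xi^n=\rv_w(c)$ with $c\in E$ and $n$ prime. Suppose also that either $w(\xi)\notin wE$, or else $\xi\in Mw\setminus Ew$ and $n=\chr(Mw)$. By Proposition \ref{propH}(i), take $a^n=c$ and $a'^n=\sigma c$.
\end{enumerate}

Let $h\in E[T]$ be nonzero, of degree less than $\deg(g)$ in case (b) and less than $n$ in case (c). If $\xi\in Mw$, then $\rv_w(h(a))=\rv_w(d)\,\overline{(h/d)}(\xi)$, where $d$ is a coefficient of $h$ of least value. Otherwise the monomials of $h(a)$ have distinct values, and $\rv_w(h(a))$ is the leading term of the one of least value. The same formulas hold for $\sigma h$ and $a'$. So $a\mapsto a'$ extends the pair to $E(a)$.

Finitely many of these steps add any residue. For a general $\xi$ not covered by (a), we have $nw(\xi)=w(c)$ for some $n\geq1$ and $c\in E$. First add the residue $\xi^n/\rv_w(c)$, and then pass from $\xi^n$ to $\xi$ one prime at a time. At each prime either (c) applies, or the value is already present and only a residue has to be added.

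{\bf Step 2:} \emph{Reduction to the case where $E$ is algebraically maximal and $E(x)/E$ is immediate.}

Iterate Step 1 and henselization along a countable chain of small subfields. We may then assume that
\begin{itemize}
\item
$E$ is henselian and $\rv_w(E(x))=\rv_w(E)$;
\item
$Ew$ is relatively algebraically closed in $Mw$, and $wM/wE$ is torsion free.
\end{itemize}
The second property passes to $E'$, as one sees by pulling a witness back along an extension of $\rho^{-1}$.

Hence the relative algebraic closures of $E$ and $E'$ in $M$ are immediate extensions of $E$ and $E'$. They satisfy (H) by Proposition \ref{propH}(iii). By part (iv), $\sigma$ extends to an isomorphism between them. Replace $E$ by its relative algebraic closure, which is algebraically maximal by part (ii). The new field $E(x)$ is algebraic over the old one, so it still has the same residue field and value group as $E$.

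{\bf Step 3:} \emph{Adding $x$.}

If $x\notin E$, take a sequence $(a_\nu)$ in $E$ for $x$ as in (K1). It is of transcendental type by (K3). The conditions
$$\rv_\delta(x'-\sigma a_\nu)=\rv_\delta(\sigma a_{\nu+1}-\sigma a_\nu),$$
for all $\nu$ and all $\delta\in\Delta$, are finitely satisfiable. By saturation they have a solution $x'\in M$, which is a pseudolimit of $(\sigma a_\nu)$. By (K2), $x\mapsto x'$ extends $\sigma$ to a valued field embedding of the immediate extension $E(x)$.
\end{proof}

Since (1) trivially implies (2), conditions (1), (2) and (4) are equivalent. In particular (4) does not depend on the choice of $M$.

\subsection{Imperfect fields}

In characteristic $p$ it is customary to add the \emph{$\lambda$-functions} to the field sort. For $I\in\{0,\ldots,p-1\}^m$, these are defined by
$$a=\sum_I\lambda_I(a;b)^p\,b^I$$
when $b=(b_1,\ldots,b_m)$ is $p$-independent and $a\in K^p(b)$. They are $0$ otherwise.

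\begin{thm}
\label{lambda}
Let $\chr(K)=p>0$. Suppose that $K$ eliminates field quantifiers after adding the $\lambda$-functions, constants, and relations on the leading term sorts. Then $w$ is henselian, and $K$ has no finite separable extension of degree divisible by $p$.
\end{thm}

\begin{proof}
For a tuple $x$, powers are taken coordinatewise. Let $\tau(x)$ be a field term over $M$ in which the $\lambda$-functions are nested at most $e$ deep. We claim that $\tau(x^{p^e})$ agrees with a rational function of $x$ outside a hypersurface.

By induction it suffices to consider $\lambda_I(a;b)$, where $a$ and the $b_i$ are rational functions of $x^p$. Let $c_1,\ldots,c_s$ be a basis over $M^p$ of the field which their coefficients generate over $M^p$. We can write
$$a=\sum_jc_jg_j(x)^p,\qquad b^I=\sum_jc_jg_{Ij}(x)^p$$
with $g_j,g_{Ij}\in M(x)$. The equation defining the $\lambda_I$ becomes the linear system $\sum_Ig_{Ij}(x)\lambda_I=g_j(x)$. Outside a hypersurface its matrix and its augmented matrix have constant ranks. There the $\lambda_I$ either vanish identically or are given by Cramer's rule. This proves the claim.

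Now let $P\in M[x][T]$ be monic with nonzero discriminant. Eliminate the quantifier from $\exists T\,(P(x,T)=0)$, treating the coefficients of $P$ as variables. As in Proposition \ref{necessary}, the truth of this formula in $M$ depends only on the leading terms of finitely many field terms. Let $e$ bound their depth, and put $q=p^e$.

Let $P^{(q)}$ be obtained by raising the coefficients of $P$ to the $q$-th power. If $P(a,T)$ is separable, it has a root in $M$ exactly when $P^{(q)}(a^q,T)$ does. Apply the claim to the terms with the coefficients of $P^{(q)}$ substituted. It shows that $Z_P$ is generically determined.

So $(M,w)$ satisfies (S$_n$) for all $n$, and Propositions \ref{hensel} and \ref{equal} apply. The conclusion about separable extensions is first-order, so it passes from $M$ to $K$.
\end{proof}

For $\Delta=\{0\}$, the fields satisfying this conclusion are the separable-algebraically maximal Kaplansky fields. These are the fields for which Soto Moreno \cite{sot} obtains an elimination.

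\section{Definable subsets of $K$}
\label{subsets}

It remains to bring in condition (3). Although it concerns only one field variable, it implies the elimination in any number of variables.

\begin{prop}
In Theorem \ref{main}, \textup{(3)} and \textup{(4)} are equivalent.
\end{prop}

\begin{proof}
Assume (4), and let $X\subseteq M\times\RV_\delta^m$ be definable. By Proposition \ref{sufficient}, membership of $(x,\xi)$ in $X$ depends only on $\xi$ and on finitely many $\rv_\gamma(f_i(x))$, where $f_i\in M[x]$ and $\gamma\in\Delta$. By Propositions \ref{propH}(ii) and \ref{decomp}, these depend only on finitely many $\rv_\ep(x-\alpha_j)$. This is (3).

Assume (3). Applied to the graphs of the maps $x\mapsto\rv_\delta(f(x))$, it shows that $K$ admits the decomposition. By Proposition \ref{decomp}, $(M,w)$ is algebraically maximal, and so it is henselian. Applied with $m=0$, condition (3) shows that every definable subset of $M$ is generically determined. Thus (S$_1$) holds, and $M$ is perfect by the last paragraph of the proof of Proposition \ref{necessary}. Propositions \ref{equal} and \ref{mixed} now give (4).
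\end{proof}

This completes the proof of Theorem \ref{main}. We finish by stating some consequences in terms of $K$ itself.

Following Prestel and Ziegler \cite{pz}, the topology of $K$ is called \emph{t-henselian} if for each $n$ the polynomial
$$T^{n+1}+T^n+a_{n-1}T^{n-1}+\cdots+a_0$$
has a root in $K$ whenever the $a_i$ are close enough to $0$. A valuation is henselian exactly when these polynomials have roots for all $a_i$ in its maximal ideal \cite[Theorem 4.1.3]{ep}.

\begin{cor}
A nontrivially valued field $K$ eliminates field quantifiers relative to its leading term structures, for some set of orders, if and only if it is t-henselian and either
\begin{enumerate}[(i)]
\item
$\chr(K)=0$, or
\item
$\chr(K)=p>0$ and $K$ has no finite extension of degree divisible by $p$.
\end{enumerate}
If such a field is henselian of characteristic $p$, then order $0$ already suffices.
\end{cor}

\begin{proof}
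By saturation, $w$ is henselian exactly when for each $n$ some $\maxm_\delta$ with $\delta\in\Delta$ is a small enough neighborhood of $0$. So the conditions are necessary by Theorem \ref{main}. For sufficiency, let $\Delta$ consist of all nonnegative values of $K$. Then $w$ is henselian and trivial on $K$, so its residue characteristic is $\chr(K)$, and (4) holds. For the last assertion take $\Delta=\{0\}$.
\end{proof}

\begin{example}
The field $\bbF_p((t))$, its perfect hull, and the Hahn field $\bbF_p((t^{\bbQ}))$ all have separable extensions of degree $p$. None of them eliminates field quantifiers relative to leading terms of any orders, with or without the $\lambda$-functions. Yet $\bbF_p((t))$ admits the decomposition with $\Delta=\{0\}$. Indeed it is henselian and defectless, a first-order property which implies algebraic maximality. So in positive characteristic the decomposition is strictly weaker than its two applications in \cite{fle}.
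\end{example}

\begin{example}
Let $K$ be henselian of mixed characteristic. If $v(p)\in\Delta$, then $w$ has residue characteristic $0$, and we recover the elimination of \cite{bas,kuh1,fle}.

Order $0$ alone suffices exactly when the core field of $(M,v)$ has no finite extension of degree divisible by $p$. This fails for $\bbQ_p$ by Proposition \ref{propH}(i), since $1+p$ is not a $p$-th power. It holds for $\bbC_p((t))$ with the composite of the $t$-adic and $p$-adic valuations, where the core field is algebraically closed. The value group of this last field is not $p$-divisible. In mixed characteristic, therefore, the fields with elimination relative to $\RV_0$ form a strictly larger class than the algebraically maximal Kaplansky fields.
\end{example}

\end{document}
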